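\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hodge numbers and Diophantine equations]{Diophantine universality of the construction problem for Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Diophantine equation with bounded unknowns is an instance of the construction problem for the Hodge numbers of smooth complex projective varieties. In particular, in each sufficiently large dimension, no algorithm decides whether a Hodge diamond with entries in $\ZZ[B]$ is realised for all large $B$. In each dimension $n\ge28$, the construction problem is NP-hard, and its answer is not given by finitely many polynomial inequalities and congruences.
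\end{abstract}

\maketitle

\section{Introduction}

A \emph{formal Hodge diamond} of dimension $n$ is a collection $(h^{p,q})_{0\le p,q\le n}$ of non-negative integers such that:
\begin{enumerate}
\item $h^{0,0}=1$;
\item $h^{p,q}=h^{q,p}=h^{n-p,n-q}$ for all $p$ and $q$;
\item $h^{p,q}\le h^{p+1,q+1}$ whenever $p+q<n$.
\end{enumerate}
It is \emph{realised} if it consists of the Hodge numbers of a smooth complex projective variety of dimension $n$. The construction problem, discussed by Simpson \cite{Sim}, asks which formal Hodge diamonds are realised.

Kotschick and Schreieder \cite{KS} determined the linear relations among Hodge numbers. Schreieder \cite{Sch} showed that large parts of a diamond can be prescribed freely, and he found further restrictions in low dimensions. Paulsen and Schreieder \cite{PS} realised every diamond modulo any integer, and van Dobben de Bruyn and Paulsen \cite{DP} did so in positive characteristic, where Hodge symmetry is dropped. Thus there are no unexpected universal congruences or polynomial equations. There are further inequalities, such as those of Castelnuovo--de Franchis type \cite{PP,LP}, and one could hope for a solution in terms of these.

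Both \cite{PS} and \cite{DP} suggest that a complete classification over $\CC$ is extremely difficult. In this paper, we prove that the difficulty is inherent in the problem:

\begin{thm}\label{thm:main}
Let $F\in\ZZ[\alpha_1,\dots,\alpha_l,y_1,\dots,y_m]$. For every sufficiently large $n$, there are polynomials $H^{p,q}\in\ZZ[\alpha_1,\dots,\alpha_l,B]$, $0\le p,q\le n$, with the following property. For all $\alpha\in\ZZ^l$ and all integers $B\ge0$, the numbers $H^{p,q}(\alpha,B)$ form a formal Hodge diamond, and this diamond is realised if and only if
\[
F(\alpha,y)=0\quad\text{for some }y\in\ZZ^m\text{ with }|y_1|,\dots,|y_m|\le B.
\]
\end{thm}

It follows that in every sufficiently large fixed dimension, it is undecidable whether a diamond whose entries are polynomials in one variable is realised for all large values of that variable (Corollary~\ref{cor:undecidable}).

We deduce Theorem~\ref{thm:main} from a special case in which the dimension is explicit. For $e=(e_0,\dots,e_s)\in\ZZ^{s+1}$ and $B\ge0$, consider the generalised arithmetic progression
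\[
\mathcal A(e,B)=\{e_0+e_1d_1+\dots+e_sd_s \mid d_i\in\ZZ,\ |d_i|\le B\}.
\]

\begin{thm}\label{thm:squares}
Let $s\ge1$ and $n\ge10s+18$. There are polynomials $H^{p,q}\in\ZZ[e_0,\dots,e_s,B]$ whose values at any $e\in\ZZ^{s+1}$ and any integer $B\ge0$ form a formal Hodge diamond of dimension $n$, which is realised if and only if $\mathcal A(e,B)$ contains a perfect square.
\end{thm}

The case $s=1$ shows that for each $n\ge28$, deciding whether a single diamond of dimension $n$ is realised is NP-hard (Corollary~\ref{cor:np}). It also shows that the realised diamonds cannot be described by finitely many polynomial inequalities and congruences, even with case distinctions (Corollary~\ref{cor:semialgebraic}). We do not know whether the problem for a single diamond is decidable. Our obstructions use Hodge theory, and we leave the analogous statements in positive characteristic open.

As in \cite{PS,DP}, we treat the outer Hodge numbers first and then adjust the inner ones by blowups. We choose the first few numbers $h^{k,0}$ so that \emph{every} variety realising them is fibred over a product of two curves. The genera $g>g'$ of these curves are determined only approximately, and $g'$ serves as a hidden unknown. Each later group of five outer Hodge numbers forces an integer $b-ag'$ to have a small remainder modulo $g-g'$. Such conditions can bound the digits of $g'$ in a large base and impose a quadratic equation on them. Conversely, a solution of the equation tells us which genera to use in an explicit construction.

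Section~\ref{sec:lemmas} establishes the condition on remainders. Sections~\ref{sec:outer} and~\ref{sec:inner} deal with the outer and inner Hodge numbers and prove Theorem~\ref{thm:squares}. Theorem~\ref{thm:main} and the corollaries follow in Section~\ref{sec:dioph}. The two curves are found using a quadratic form of the Castelnuovo--de Franchis inequality, which is proved in the Appendix.

\subsection*{Notation}
We work over $\CC$. A \emph{fibration} is a surjective morphism of smooth projective varieties with connected fibres. We write $q(X)=h^{1,0}(X)$ and $P_X=\sum_kh^{k,0}(X)x^k$. The distance from a real number $r$ to $\ZZ$ is denoted by $\|r\|$.

\section{Some lemmas on fibrations}\label{sec:lemmas}

By a \emph{variation} we mean a polarisable variation of rational Hodge structure on a dense Zariski open set, which we shrink when necessary. All our variations are subquotients of the cohomology of smooth projective families, so their Hodge types are non-negative. They form a semisimple category, and the monodromy invariants form a constant subvariation \cite[\S4]{Del}. For a variation or Hodge structure $V$ of weight $w$, let $\rho(V)$ be the rank of $V^{w,0}$.

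Let $V$ be defined on an open subset $j\colon U\hookrightarrow C$ of a smooth projective curve, and write $H^i(C,V)=H^i(C,j_*V)$. By Zucker \cite{Zuc}, this is a Hodge structure of weight $w+i$, compatibly with Leray spectral sequences. Moreover, $H^1(C,V)^{w+1,0}$ is the space of square-integrable holomorphic sections of $\Omega^1_U\otimes V^{w,0}$. For a fibration $f\colon X\to C$, restriction of forms to a general fibre gives an exact sequence
\begin{equation}\label{eq:leray}
0\to H^1(C,R^{k-1}f_*\QQ)^{k,0}\to H^{k,0}(X)\to H^0(C,R^kf_*\QQ)^{k,0}\to0.
\end{equation}

\begin{lemma}\label{lem:curve}
Let $V$ be a variation on a curve $C$ of genus $g\ge2$. Put $r=\rho(V)$ and $r_0=\rho(H^0(C,V))$. Then
\[
\rho(H^1(C,V))\ge gr_0+(g-1)(r-r_0),
\]
with equality if $r=r_0$.
\end{lemma}

\begin{proof}
The constant part of $V$ contributes $gr_0$. A complement contributes $h^0(C,\omega_C\otimes E)$, where $E$ is the upper canonical extension of its $(w,0)$-part. This bundle has rank $r-r_0$, and $\deg E\ge0$ by the semipositivity of Hodge bundles \cite{Kaw,Pet}. Now apply Riemann--Roch.
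\end{proof}

\begin{corollary}\label{cor:curve}
Let $f\colon X\to C$ be a fibration onto a curve of genus $g\ge2$, with general fibre $Y$.
\begin{enumerate}
\item We have $h^{k+1,0}(X)\ge(g-1)h^{k,0}(Y)$.
\item If $h^{k,0}(X)<g-1$, then $h^{k+1,0}(X)\ge g\,h^{k,0}(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from \eqref{eq:leray} and Lemma~\ref{lem:curve}. Under the hypothesis of (2), it gives $h^{k-1,0}(Y)=0$. Hence $h^{k,0}(X)=\rho(H^0(C,R^kf_*\QQ))$, and we apply Lemma~\ref{lem:curve} again.
\end{proof}

For the rest of this section, let $f\colon X\to C\times C'$ be a fibration, where $C$ and $C'$ have genera $g>g'\ge2$. Let $R^w$ be the variation $R^wf_*\QQ$. We call the curves $\{z\}\times C'$ \emph{rows} and the curves $C\times\{z'\}$ \emph{columns}, and we write $X_z$ for the preimage of a row.

If $V$ is a direct summand of $R^w$ and $j\in\{0,1\}$, then cohomology along the rows gives a variation $H^j(C',V)$ on $C$. It is a subquotient of $z\mapsto H^{w+j}(X_z)$. In the same way, the columns give a variation $H^j(C,V)$ on $C'$. Set
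\[
P(V)=\sum_{i,j\in\{0,1\}}\rho\Big(H^i\big(C,H^j(C',V)\big)\Big)\,x^{w+i+j}.
\]
By semisimplicity and \eqref{eq:leray}, the variation $H^k(X_z)$ is the sum of $H^0(C',R^k)$, $H^1(C',R^{k-1})$, and a variation with $\rho=0$. Applying \eqref{eq:leray} to $X\to C$, we get
\begin{equation}\label{eq:sum}
P_X=\sum_wP(R^w).
\end{equation}
Lemma~\ref{lem:curve} shows that $P(V)=0$ if $\rho(V)=0$. Otherwise, the coefficient of $x^{w+2}$ in $P(V)$ is at least $(g-1)(g'-1)$.

The next lemma controls the summands that come from neither factor.

\begin{lemma}\label{lem:mixed}
Assume that $\rho(R^{w+1})=0$. Let $N$ be a direct summand of $R^w$ with $\rho(N)>0$ and $H^0(C,N)=H^0(C',N)=0$. Put
\[
r=\rho(H^1(C',N)),\qquad r'=\rho(H^1(C,N)),\qquad r_0=\rho\big(H^0(C,H^1(C',N))\big).
\]
Then $r_0\le(r-g'+1)(r'-g+1)$.
\end{lemma}

\begin{proof}
Let $U\subseteq C\times C'$ be a dense Zariski open set over which $f$ is smooth. Every $\tau\in H^{w+1,0}(X)$ vanishes on the fibres over $U$, so it induces a section of $\Omega^1_U\otimes(R^w)^{w,0}$. As $d\tau=0$, this section is closed for the Gauss--Manin connection $\nabla$. In local coordinates $z$ on $C$ and $z'$ on $C'$, its component in $N$ is therefore of the form
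\[
\tau_N=\varphi\,dz+\psi\,dz',\qquad \sigma:=\nabla_{z'}\varphi=\nabla_z\psi.
\]
Let $\mathcal T$ be the space of all $\tau_N$. By \eqref{eq:leray}, each monodromy invariant element of $H^1(C',N)^{w+1,0}\subseteq H^{w+1,0}(X_z)$ extends to $X$. Thus $\dim\mathcal T\ge r_0$.

If $\sigma=0$, then $\varphi$ is a single-valued flat section of $N$ along a general row, and $\psi$ is one along a general column. Both then vanish by assumption. Hence the space $\mathcal S$ of all $\sigma$ has the same dimension as $\mathcal T$.

Fix a general row, and let $W$ be the space of restrictions of the sections $\varphi$ to it. For $\omega\in H^0(C',\omega_{C'})$, the form $\omega\wedge\tau$ restricts to zero on $X_z$, so dividing it by $dz$ gives a holomorphic $(w+1)$-form on $X_z$. The component of this form in $N$ is $\pm\varphi\,\omega$. We obtain a bilinear map without zero divisors
\[
W\times H^0(C',\omega_{C'})\to H^1(C',N)_z^{w+1,0}.
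\]
If $W\ne0$, then Hopf's lemma gives $r\ge\dim W+g'-1$, since the kernel of the induced map on the tensor product misses the Segre variety. If $W=0$, the same inequality follows from Lemma~\ref{lem:curve}. So the restriction of $\mathcal S$ to a general row has dimension at most $r-g'+1$. By symmetry, its restriction to a general column has dimension at most $r'-g+1$.

Regard $\mathcal S$ as a space of vector-valued holomorphic functions on a small general bidisc. Choose a row on which its restriction has maximal dimension. There are at most $r-g'+1$ points on this row such that evaluation at these points is injective on the restricted space. By semicontinuity, the same values of $z'$ work for all nearby rows. An element of $\mathcal S$ that vanishes on the corresponding columns is therefore zero, which gives $\dim\mathcal S\le(r-g'+1)(r'-g+1)$.
\end{proof}

We can now prove the arithmetic restriction on which the paper rests.

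\begin{lemma}\label{lem:remainder}
Suppose that
\[
\big(h^{k-1,0}(X),\,h^{k,0}(X),\,h^{k+1,0}(X),\,h^{k+2,0}(X)\big)=(0,a,b,c).
\]
Put $G=g'-1$, $D=g-g'$, and $\mu=(b-ag')/D$. Assume that for some $E\ge1$,
\[
g-1\le3G,\qquad a\le5G,\qquad c<(g-1)G,\qquad\mu\le G+E,\qquad G>10E^2.
\]
Then $b-ag'\equiv\nu\pmod D$ for an integer $\nu$ with $0\le\nu\le c/(g+g')$.
\end{lemma}

\begin{proof}
Since $a$ and $c$ are smaller than $(g-1)G$, we have $\rho(R^{k-2})=\rho(R^k)=0$. So only $R^{k-1}$ and $R^{k+1}$ contribute to the coefficients $a$ and $b$ in \eqref{eq:sum}. Let $\nu$ be the contribution of $R^{k+1}$ to $b$. It is the value of $\rho$ on the constant part of $R^{k+1}$, and this part contributes $\nu x^{k+1}(1+gx)(1+g'x)$ to $P_X$. Hence $\nu(g+g')\le c$.

Write $R^{k-1}=V'\oplus V\oplus N$. Here $V'$ is the largest subvariation that is constant along the rows, and $V$ is the largest subvariation of a complement of $V'$ that is constant along the columns. Then $V'$ is pulled back from $C$, and $V$ is pulled back from $C'$. Since $h^{k-1,0}(X)=0$, the K\"unneth formula gives
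\[
P(V')=m'x^k(1+g'x),\qquad P(V)=mx^k(1+gx)
\]
for integers $m,m'\ge0$, with $m'=\rho(H^1(C,V'))$. If $\rho(N)=0$, then $a=m+m'$ and $b-ag'=mD+\nu$, as required.

Suppose that $\rho(N)>0$, and use the notation of Lemma~\ref{lem:mixed}. By Lemma~\ref{lem:curve}, we have $r\ge G$ and $P(N)=r_0x^k+r_1x^{k+1}$ with $r_1\ge gr_0+(g-1)(r-r_0)$. Thus $a=m+m'+r_0$ and
\[
D\mu=\nu+Dm+r_1-g'r_0\ge D(m+r)+G(r-r_0).
\]
As $r_0\le r$ and $D\le2G$, it follows that
\[
r-G\le E,\qquad r_0\ge G-2E,\qquad m'\ge a-\mu.
\]
Corollary~\ref{cor:curve}(1), applied to $X\to C'$, gives $b\ge G(m'+r')$. Therefore
\[
Gr'\le b-G(a-\mu)=(g-1)\mu+a\le G(g-1+3E+5),
\]
so $r'-g+1\le8E$. Now Lemma~\ref{lem:mixed} gives $G-2E\le8E^2$, contradicting $G>10E^2$.
\end{proof}

\section{Outer Hodge numbers}\label{sec:outer}

In this section, we prove the version of Theorem~\ref{thm:squares} that concerns only the numbers $h^{k,0}$. We begin by specifying them.

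\begin{setup}\label{setup}
Fix $s\ge1$ and a large integer $\kappa$. For $e\in\ZZ^{s+1}$ and $B\ge0$, put
\[
A=s+1+B^2+\sum_{i=0}^se_i^2,\qquad t=\kappa A^3,\qquad M=t^2,\qquad T=4M^{2s+1},\qquad\Delta=2AM^s.
\]
All constants implied by $O(\cdot)$ depend only on $s$, and $\kappa$ is chosen sufficiently large in terms of them. We will often use that
\[
\Delta^2/T=A^2/M,\qquad\Delta/T\le A/M^2.
\]
A \emph{test} is one of the following $2s+2$ quadruples $(\theta,\beta,\gamma,\varepsilon)$, where $1\le i\le s$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&\theta&\beta&\gamma&\varepsilon\\\hline
\mathrm{(I}_i)&M^{-i}&10\Delta&0&10A^2/M\\
\mathrm{(II}_i)&t^{-1}M^{1-i}&10\Delta&0&(2B+1)/(2t)\\
\mathrm{(III)}&-\sum_{j=1}^se_jM^{-j}&10\Delta\text{ or }11\Delta&e_0/M&t^{-3}
\end{array}
\]
Each test satisfies $|\theta|\le1/t$, $|\gamma|\le1$, and $0<\varepsilon\le A/t$. We attach to it the positive integers
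\[
a=(4+\theta)T+2\beta,\qquad b=aT+T(T+\beta+\gamma+\varepsilon),\qquad c=3T(2\varepsilon T+1).
\]
Define $h_0,\dots,h_{10s+17}$ by
\[
(h_0,\dots,h_7)=\big(1,\ 3T,\ 2T^2+2T\Delta,\ 5T^2\Delta,\ T^4,\ 2T+\Delta,\ (2T+\Delta)(T+2\Delta),\ T^4\big)
\]
and, for the $j$-th test in some fixed order and $k=5j+4$,
\[
(h_{k-1},\dots,h_{k+3})=(0,\,a,\,b,\,c,\,T^4).
\]
Each $h_k$ is a polynomial in $e$ and $B$ with integer coefficients, and $0\le h_k\le T^4$.
\end{setup}

\begin{proposition}\label{prop:outer}
Let $n\ge10s+18$. There is a smooth projective variety $X$ of dimension $n$ with $P_X=\sum_kh_kx^k$ if and only if $\mathcal A(e,B)$ contains a square. In that case, $X$ can be chosen with all Hodge numbers at most $KT^{4n}$, where the integer $K$ depends only on $n$ and $s$.
\end{proposition}

The proof needs three lemmas. The first explains the choice of $h_0,\dots,h_7$.

\begin{lemma}\label{lem:product}
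Let $X$ be a smooth projective variety with $h^{k,0}(X)=h_k$ for $k\le7$. Then there is a fibration $X\to C\times C'$ onto a product of curves of genera $g=2T+O(\Delta)$ and $g'=T+O(\Delta)$.
\end{lemma}

\begin{proof}
Since $h_2<h_1^2/4$, Proposition~\ref{prop:cdf} gives a fibration $X\to C$ of base genus $g>3T/2$ with $g(3T-g)\le h_2$. This reads $(2T-g)(g-T)\le2T\Delta$, so $g\ge2T-4\Delta$. On the other hand $h_6<gh_5$, so Corollary~\ref{cor:curve}(2) gives $g\le h_5+1$. Hence $g=2T+O(\Delta)$.

Let $Y$ be a general fibre. The monodromy invariant part of $H^{1,0}(Y)$ has dimension $3T-g$ by \eqref{eq:leray}. Together with Corollary~\ref{cor:curve}(1), this gives
\[
q(Y)=T+O(\Delta),\qquad h^{2,0}(Y)=O(T\Delta).
\]
By Proposition~\ref{prop:cdf}, the geometric generic fibre is fibred over a curve of genus $g'>q(Y)/2$ with $q(Y)-g'=O(\Delta)$. This fibration is unique, because two such fibrations would share a non-zero $1$-form. By Galois descent, $X\to C$ factors through a rational map $X\dashrightarrow S$ with geometrically irreducible generic fibre, where $S\to C$ is a fibred surface of fibre genus $g'$.

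The number $q(S)-g$ is the dimension of the space of invariant $1$-forms on a general fibre $C'$ of $S\to C$. It is thus at least $3T-g-(q(Y)-g')=g'-O(\Delta)$. If $S\to C$ is not isotrivial, then $q(S)-g\le(5g'+1)/6$ by Xiao's inequality \cite{Xia}, a contradiction. So $S\to C$ is isotrivial, and $q(S)-g$ is the genus of $C'/\Gamma$, where $\Gamma\subseteq\operatorname{Aut}(C')$ is the monodromy group. By Riemann--Hurwitz this genus is at most $(g'+1)/2$ unless $\Gamma$ is trivial. Therefore $S$ is birational to $C\times C'$. The resulting map $X\dashrightarrow C\times C'$ is a morphism, since the target contains no rational curves.
\end{proof}

The second lemma computes the remainders that Lemma~\ref{lem:remainder} will control.

\begin{lemma}\label{lem:phase}
Let $\xi,\eta=O(\Delta)$ be integers, and put $g=2T-\xi+\eta$, $g'=T+\xi$, and $D=g-g'$. For each test, the number $\Phi=(b-ag'-\varepsilon T)/D$ satisfies
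\begin{align}
\Phi&=T+\beta-2\xi-\eta+O(\Delta/t),\label{eq:size}\\
\Phi&\equiv\gamma-\theta\xi+\frac{\eta^2-\beta\eta-4\xi^2}T+O\Big(\frac{|\theta|A^2}M+\frac A{M^2}\Big)\pmod\ZZ.\label{eq:phase}
\end{align}
Suppose moreover that
\begin{equation}\label{eq:digits}
\xi=d_1+d_2M+\dots+d_sM^{s-1}+dM^s
\end{equation}
with integers $d_i=O(A^2)$. Then, modulo $\ZZ$,
\begin{align}
\Phi&\equiv-\frac{d_i}t+O\Big(\frac{A^2}M\Big)&&\text{for }\mathrm{(II}_i),\label{eq:II}\\
\Phi&\equiv\frac{e_0+\sum_{i=1}^se_id_i-d^2}M+\frac{\eta^2-\beta\eta}T+O\Big(\frac{A^3}{M^2}\Big)&&\text{for }\mathrm{(III)}.\label{eq:III}
\end{align}
\end{lemma}

\begin{proof}
Put $\delta=\eta-2\xi$ and $\zeta=\beta-4\xi+\gamma-\theta\xi-2\beta\xi/T$. Then
\[
\Phi=\frac{T(T+\zeta)}{T+\delta}=T+\zeta-\delta+\frac{\delta(\delta-\zeta)}{T+\delta}.
\]
This gives \eqref{eq:size}. Furthermore,
\[
\delta(\delta-\zeta)=\eta^2-\beta\eta-4\xi^2+2\beta\xi+O(|\theta|\Delta^2+\Delta),
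\]
and replacing the last denominator by $T$ changes $\Phi$ by $O(\Delta^3/T^2)=O(\Delta/T)$. This gives \eqref{eq:phase}.

Under \eqref{eq:digits} we have $d=O(A)$ and $4\xi^2/T=d^2/M+O(A^3/M^2)$. Modulo $\ZZ$, we also have
\[
\frac\xi{M^i}\equiv\frac{d_i}M+O\Big(\frac{A^2}{M^2}\Big),\qquad\frac\xi{tM^{i-1}}\equiv\frac{d_i}t+O\Big(\frac{A^2}{tM}\Big).
\]
Substituting in \eqref{eq:phase} proves \eqref{eq:II} and \eqref{eq:III}.
\end{proof}

The third lemma constructs varieties. Like \cite{Sch}, it uses quotients of products of curves in which unwanted products of forms disappear. Given $g,g'\ge2$, write $Q=1+gx$ and $Q'=1+g'x$. A \emph{piece of weight $w$ and multiplicity $\mu\ge1$} is a polynomial $\mu x^wUU'$ with
\[
U\in\{Q\}\cup\{mx\mid m\in\ZZ,\ m\ge g\},\qquad U'\in\{Q'\}\cup\{mx\mid m\in\ZZ,\ m\ge g'\}.
\]

\begin{lemma}\label{lem:construction}
Let $n\ge2+L+L'$. For $1\le i\le2L$, let $P_i$ be zero or a piece of weight $w_i$ with $0\le w_i-\lceil i/2\rceil\le L'$. Assume that its multiplicity is $1$ if $w_i=\lceil i/2\rceil$. Then there is a smooth projective variety $X$ of dimension $n$ with
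\[
P_X=QQ'+P_1+\dots+P_{2L}.
\]
If $g$, $g'$, and all the integers $m$ and $\mu$ involved are at most $Z$, then we can arrange that the Betti numbers of $X$ are at most $KZ^n$, where $K$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $Y=C\times C'\times(\PP^1)^{n-2}$, where $C$ and $C'$ have genera $g$ and $g'$, and let $v_1,\dots,v_{n-2}$ be the coordinates on the rational factors. To a non-zero rational function $\phi$ on a curve of genus $g_0$, attach a polynomial $\langle\phi\rangle$ as follows. It is $1+g_0x$ if $\phi$ is a square. Otherwise it is $(g_0-1+\delta)x$, where $2\delta$ is the number of branch points of $\sqrt\phi$; this counts the anti-invariant forms on the double cover. Note that every allowed $U$ and $U'$ arises in this way.

Choose distinct $\lambda_1,\dots,\lambda_5\in\CC$, and put $p_j(v)=\prod_{i\ne j}(v-\lambda_i)$ for $j=1,2,3$. Then $\langle p_j\rangle=x$. The square root of a product of two or three distinct $p_j$ has exactly two branch points, so such a product has $\langle\cdot\rangle=0$.

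For each $i$ with $P_i=\mu x^{w_i}UU'\ne0$, call $l=\lceil i/2\rceil$ its \emph{level}, write $i=2(l-1)+j$, and set
\[
f_i=\phi_i\,\phi_i'\cdot p_3(v_1)\cdots p_3(v_{l-1})\,p_j(v_l)\cdot\chi_i.
\]
Here $\phi_i\in\CC(C)$ and $\phi_i'\in\CC(C')$ satisfy $\langle\phi_i\rangle=U$ and $\langle\phi_i'\rangle=U'$. The factor $\chi_i$ is a product of separable polynomials, one in each of the variables $v_{L+1},\dots,v_{L+w_i-l}$. The first of these has degree $2\mu+2$, and the others have degree $4$.

For a non-empty set $I$ of such indices, let $f_I=\prod_{i\in I}f_i$. It is a product of functions on the factors of $Y$. If $|I|\ge2$, then one of these functions is, up to squares, a product of two or three distinct $p_j$. Indeed, if the highest level $l$ in $I$ occurs twice, we use the coordinate $v_l$. Otherwise we use $v_{l'}$, where $l'$ is the second highest level. In particular, no $f_I$ is a square.

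Let $Y'$ be the normalisation of $Y$ in the field generated by all $\sqrt{f_i}$, and let $X\to Y'$ be its functorial resolution \cite[Thm.~3.36]{Kol}. The holomorphic forms on $X$ decompose under the Galois group. The invariant ones contribute $QQ'$. The character corresponding to $I$ contributes the anti-invariant forms on a smooth model of $\CC(Y)(\sqrt{f_I})$. This model is birational to the quotient, by even sign changes, of the product of curves obtained by extracting the square root on each factor of $Y$. The forms on a resolution of a finite quotient are the invariant forms \cite{Fre}. By the K\"unneth formula, the contribution of $I$ is thus the product of the polynomials $\langle\cdot\rangle$ of the factors of $f_I$. This is $P_i$ for $I=\{i\}$, and it is zero for $|I|\ge2$.

To bound the Betti numbers, mark on each factor of $Y$ one arbitrary point and all branch points used above. Stratify $Y$ by products of marked points and their complements. \'Etale locally along a stratum, each $f_i$ is a square times a squarefree monomial in the transversal coordinates. So $Y'\to Y$ is locally the pullback, under a smooth map, of one of finitely many covers of affine spaces, and the list of these covers depends only on $n$. The resolution commutes with smooth pullback. Hence for $\pi\colon X\to Y$, the sheaves $R^j\pi_*\QQ$ are locally constant on the strata, of rank bounded in terms of $n$. On each factor, the number of marked points is at most a constant times $Z$, and their complement is homotopy equivalent to a graph with at most a constant times $Z$ cells. Summing the compactly supported cohomology of the strata and using the Leray spectral sequence gives the bound.
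\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
Suppose first that $X$ exists. By Lemma~\ref{lem:product}, it is fibred over a product of curves whose genera are as in Lemma~\ref{lem:phase}. For each test, \eqref{eq:size} shows that Lemma~\ref{lem:remainder} applies with $E=O(\Delta)$; here we use $\Delta^2=A^2T/M$ and $c=O(AT^2/t)$. So $b-ag'$ is congruent modulo $D$ to an integer between $0$ and $c/(g+g')=2\varepsilon T+O(\Delta)$. Hence
\begin{equation}\label{eq:passed}
\|\Phi\|\le\varepsilon+O(A/M^2)
\end{equation}
for every test.

Write $\xi$ in the form \eqref{eq:digits} with $|d_i|\le M/2$. By \eqref{eq:phase}, the test $\mathrm{(I}_i)$ gives $\|\xi/M^i\|=O(A^2/M)$. Induction on $i$ shows that $d_i=O(A^2)$ for all $i$. By \eqref{eq:II}, the test $\mathrm{(II}_i)$ then gives $|d_i|\le B+\frac12+O(A^2/t)$, so $|d_i|\le B$.

Subtracting the two instances of \eqref{eq:III}, we find $\|\Delta\eta/T\|=O(t^{-3})$. Since $|\Delta\eta/T|<1/2$, this means that $\Delta\eta/T=O(t^{-3})$. Thus $(\eta^2-\beta\eta)/T=O(t^{-3})$ as well. The integer $R=e_0+\sum_{i=1}^se_id_i-d^2$ is $O(A^2)$, and \eqref{eq:III} now gives $\|R/t^2\|=O(t^{-3})$. Therefore $R=0$, and $d^2\in\mathcal A(e,B)$.

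Conversely, suppose that $d^2=e_0+\sum_{i=1}^se_id_i$ with $|d_i|\le B$. Then $d^2\le(s+1)A\le A^2$, so the integer $\xi$ defined by \eqref{eq:digits} satisfies $|\xi|\le\Delta$. Take $\eta=0$, so that $g=2T-\xi$ and $g'=T+\xi$. By Lemma~\ref{lem:phase}, $\|\Phi\|$ is at most
\[
\frac{5A^2}M+O\Big(\frac{A^2}{M^2}\Big),\qquad\frac Bt+O\Big(\frac{A^2}{t^2}\Big),\qquad O\Big(\frac1{\kappa t^3}\Big)
\]
for the three kinds of tests, respectively. In each case this is smaller than $\varepsilon T/D=\varepsilon+O(A/M^2)$. If $m$ is the integer nearest to $\Phi$, we get
\[
b-ag'=mD+\nu,\qquad0\le\nu\le2\varepsilon T.
\]
By \eqref{eq:size}, we have $m\ge g'$ and $a-m\ge g$. Also $c-3T\nu\ge3T\ge g$.

Every integer between $T^4/2$ and $T^4$ can be written as $ug'+u'(g'+1)$ with integers $u,u'\ge g$. Any such multiple of $x^{w+2}$ is therefore a sum of two pieces of weight $w$, which we call a \emph{filler}. We now list pieces whose sum is $\sum_kh_kx^k-QQ'$:
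\begin{enumerate}
\item $m_2x^2Q'$ and $m_3x^3Q'$, of weights $1$ and $2$, and a filler of weight $2$. Here $m_2=h_2-gg'$ and $m_3=h_3-m_2g'$.
\item $h_5x^5Q'$ and $h_5(2\Delta-\xi)x^6Q'$, of weights $4$ and $5$, and a filler of weight $5$.
\item For the $j$-th test and $k=5j+4$: the pieces $mx^kQ$ and $(a-m)x^kQ'$ of weight $k-1$, the pieces $\nu x^{k+1}QQ'$ (possibly zero) and $(c-3T\nu)x^{k+2}Q'$ of weight $k+1$, and a filler of weight $k+1$.
\end{enumerate}
The coefficients in (1) and (2) are at least $g$, because $T\Delta\le m_2\le4T\Delta$ and $|\xi|\le\Delta$. In each group, the other pieces contribute less than $T^4/2$ in the top degree, and the filler raises this to $T^4$.

There are $12s+20$ entries. Numbered in the order given, they satisfy $0\le w_i-\lceil i/2\rceil\le4s+6$. Only the pieces $\nu x^{k+1}QQ'$ need a multiplicity other than $1$, and for them $w_i>\lceil i/2\rceil$. So Lemma~\ref{lem:construction} applies with $L=6s+10$, $L'=4s+6$, and $Z=T^4$.
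\end{proof}

\section{Inner Hodge numbers}\label{sec:inner}

The inner Hodge numbers of the variety just constructed, namely the $h^{p,q}$ with $1\le p,q\le n-1$, depend on the chosen square. We remove this dependence by blowups, with the centres used by Paulsen and Schreieder \cite[\S3]{PS}.

\begin{lemma}\label{lem:inner}
For each $n\ge2$, there are positive integers $(W^{p,q})_{1\le p,q\le n-1}$ satisfying conditions (2) and (3) of the introduction, with the following property. If $N$ is an integer and $X$ is a smooth projective variety of dimension $n$ with all Hodge numbers at most $N$, then $X$ is birational to a smooth projective variety with inner Hodge numbers $NW^{p,q}$.
\end{lemma}

\begin{proof}
Write $h(X)=\sum h^{p,q}(X)x^py^q$, $\ell=xy$, and $[m]=1+\ell+\dots+\ell^{m-1}$. Blowing up a smooth centre $Z$ of codimension $c$ adds $h(Z)\,\ell\,[c-1]=\ell\,h(Z\times\PP^{c-2})$ to $h(X)$. This polynomial has non-negative coefficients satisfying (2) and (3). It lies in the lattice $\Lambda$ of polynomials supported on the inner positions and satisfying (2). A basis of $\Lambda$ is given by
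\[
b_{d,i}=(x^d+y^d)\,\ell^{i+1}\,[n-d-1-2i],\qquad d,i\ge0,\quad d+2i\le n-2,
\]
where $x^0+y^0$ is to be read as $1$.

For each such $(d,i)$, blow up a point of $X$ and choose a linear subspace $\PP^{d+1}$ of the exceptional divisor. Let $Z_d\subset\PP^{d+1}$ be a point if $d=0$, and a smooth hypersurface of degree $d+2$ otherwise. Next blow up $Z_d$. A flag of linear subspaces shows that its normal bundle has subbundles of all ranks, so the new exceptional divisor contains a $\PP^i$-bundle over $Z_d$. Finally, blow up this bundle. The last step adds
\[
h(Z_d)\,[i+1]\,\ell\,[n-d-i-1]=b_{d,0}+\dots+b_{d,i}+(\text{terms with }|p-q|<d).
\]
These polynomials generate $\Lambda$.

Let $\delta_1,\dots,\delta_r$ be the total changes in $h(X)$ after two and after three steps, for all $(d,i)$. They are independent of $X$ and generate $\Lambda$, and each can be added to $h(X)$ any number of times. There is an integer $K'\ge1$, depending only on $n$, such that the inner part of $h(X)$ equals $\sum c_j\delta_j$ for integers $|c_j|\le K'N$. Adding each $\delta_j$ exactly $K'N-c_j$ times turns the inner part into $NW$, where $W=K'\sum\delta_j$. All inner coefficients of $W$ are positive, since the $\delta_j$ are non-negative and generate $\Lambda$.
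\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Put $H^{k,0}=h_k$ for $k\le10s+17$ and $H^{k,0}=0$ for larger $k$. Define the other outer entries by symmetry, and let the inner entries be $H^{p,q}=KT^{4n}W^{p,q}$. These are polynomials in $e$ and $B$. They form a formal Hodge diamond, because every inner entry is at least as large as every outer one.

If this diamond is realised, then $\mathcal A(e,B)$ contains a square by Proposition~\ref{prop:outer}. Conversely, if there is a square, we apply Lemma~\ref{lem:inner} with $N=KT^{4n}$ to the variety from Proposition~\ref{prop:outer}. This does not change its outer Hodge numbers.
\end{proof}

\section{Diophantine equations}\label{sec:dioph}

It remains to express an arbitrary bounded equation in terms of squares in progressions. We use positional coding, a standard device in the study of Hilbert's tenth problem \cite{Mat}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
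Introduce a new unknown for each monomial in $y$ of degree at most $\deg F$, and express $|y_i|\le B$ by writing $B^2-y_i^2$ as a sum of four squares. This gives an equivalent system of equations of degree at most $2$ in unknowns $z_1,\dots,z_N$, with coefficients in $\ZZ[\alpha,B]$. All its integer solutions are bounded by a polynomial $B_0(\alpha,B)\ge1$. Introduce further unknowns $z_{ij}=z_{ji}$. The system becomes
\begin{equation}\label{eq:system}
z_{ij}=z_iz_j\quad(1\le i\le j\le N),\qquad E_1=\dots=E_r=0,
\end{equation}
where the $E_\nu$ are affine linear in the unknowns. We may restrict to the box in which all unknowns have absolute value at most $B_0^2$.

Say that $K\in\ZZ[\alpha,B]$ \emph{dominates} a polynomial $f$ if $K>2|f|+2$ on this box, for all $\alpha$ and $B$. Any finite set of polynomials is dominated by some $K$. Let $K_1$ dominate all $2(z_{ij}-z_iz_j)$, and put
\[
L=\sum_iz_iK_1^{2^i},\qquad L'=\sum_{i,j}z_{ij}K_1^{2^i+2^j}.
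\]
The exponents $2^i+2^j$ with $i\le j$ are distinct. So on the box, $L'=L^2$ holds if and only if $z_{ij}=z_iz_j$ for all $i,j$. Let $K_2$ dominate $L'-L^2$ and all $E_\nu$, and put $L''=L'+\sum_{\nu=1}^rK_2^\nu E_\nu$. Then \eqref{eq:system} is equivalent to $L''=L^2$. Finally, let $K_3$ dominate $L$ and $L''-L^2$. The integer
\[
K_3^2+2K_3L+L''=(K_3+L)^2+(L''-L^2)
\]
is a square if and only if $L''=L^2$, since every other square differs from $(K_3+L)^2$ by more than $K_3$.

The left-hand side is affine linear in the unknowns. Its values on the box thus form a progression $\mathcal A(e,B_0^2)$ with $e_0,\dots,e_s\in\ZZ[\alpha,B]$, where $s$ depends only on $F$. Substituting these polynomials in Theorem~\ref{thm:squares} completes the proof.
\end{proof}

\begin{corollary}\label{cor:undecidable}
For each sufficiently large $n$, there is no algorithm that decides, given polynomials $(H^{p,q})_{0\le p,q\le n}$ in $\ZZ[B]$, whether the diamond $H(B)$ is realised for all large $B$. This remains so for families that are known to be realised either for all large $B$ or for no $B\ge0$.
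\end{corollary}

\begin{proof}
By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Mat}, there is a polynomial $F(\alpha,y)$ for which the set of $\alpha\in\ZZ$ admitting an integer zero $y$ is not computable. Apply Theorem~\ref{thm:main} to $F$.
\end{proof}

\begin{corollary}\label{cor:np}
For each $n\ge28$, it is NP-hard to decide whether a formal Hodge diamond of dimension $n$, with entries written in binary, is realised.
\end{corollary}

\begin{proof}
Manders and Adleman \cite{MA} proved that it is NP-complete to decide, given positive integers $u,v,w$, whether $d^2\equiv u\pmod v$ for some $0\le d\le w$. Let $u_0$ be the largest integer $\le w^2$ that is congruent to $u$ modulo $v$. Then the answer is positive if and only if $\mathcal A\big((u_0-vw^2,v),w^2\big)$ contains a square. The diamond given by Theorem~\ref{thm:squares} with $s=1$ is obtained by evaluating fixed polynomials, so it can be computed in polynomial time.
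\end{proof}

\begin{corollary}\label{cor:semialgebraic}
For $n\ge28$, the set of realised diamonds of dimension $n$ is not a finite Boolean combination of sets defined by polynomial inequalities and by polynomial congruences with fixed moduli.
\end{corollary}

\begin{proof}
Otherwise, its preimage under any map $\ZZ_{\ge0}\to\ZZ^{(n+1)^2}$ given by integer polynomials would be eventually periodic. By Theorem~\ref{thm:squares} with $s=1$ and $e_1=B=0$, the set of squares is such a preimage.
\end{proof}

\appendix
\section{A quadratic Castelnuovo--de Franchis inequality}

The classical inequality produces an irrational pencil when $h^{2,0}\le2q-4$. We needed a pencil when $h^{2,0}$ is of order $q^2$, and for lack of a reference we include a proof. The method of rescaling a matrix and then bounding its rank by traces is borrowed from work on design matrices \cite{DSW}. The search for a degenerate direction follows the Kempf--Ness approach to instability.

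\begin{proposition}\label{prop:cdf}
Let $Y$ be a smooth projective variety of dimension at least $2$, with $q=q(Y)\ge2$ and $h=h^{2,0}(Y)<q^2/4$. Then $Y$ is fibred over a curve of genus $g>q/2$ with $g(q-g)\le h$.
\end{proposition}

\begin{proof}
Let $S\subseteq Y$ be a smooth surface cut out by very ample divisors. Then $V:=H^{1,0}(Y)=H^{1,0}(S)$, and $H^{2,0}(Y)$ injects into $H^{2,0}(S)$. The intersection form on $H^{1,1}(S,\RR)$ is Lorentzian. Let $\mathbf H$ be the hyperbolic space of classes $c$ in the positive cone with $c^2=1$.

For $0\ne\alpha\in V$, the class $[\alpha]$ of $i\alpha\wedge\bar\alpha$ is non-zero and lies on the boundary of the positive cone. For a real $(1,1)$-class $c$, consider the Hermitian form $H_c(\alpha)=[\alpha]\cdot c$. It is positive definite if $c\in\mathbf H$. In that case, put $\vartheta_c=\sum_j[\alpha_j]$ for an $H_c$-orthonormal basis $\alpha_1,\dots,\alpha_q$, so that $\vartheta_c\cdot c=q$.

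We claim that $\vartheta_c^2\le4h$. Give $\bigwedge^2V$ the metric induced by $H_c$, and regard the Hermitian form $\Psi(\omega)=\int_S\omega\wedge\bar\omega$ as an operator on this space. It has rank at most $h$ and trace $\sum_{i<j}[\alpha_i]\cdot[\alpha_j]=\vartheta_c^2/2$. Any two classes $u,v$ in the closed positive cone satisfy $u\cdot v\le2(u\cdot c)(v\cdot c)$, by Cauchy--Schwarz on $c^\perp$. For orthogonal $\alpha,\beta\in V$, this gives
\[
\Psi(\alpha\wedge\beta)=[\alpha]\cdot[\beta]\le2\,|\alpha\wedge\beta|^2.
\]
Thus $\Psi(\omega)\le2|\omega|^2$ for all decomposable $\omega$. Evaluation of $2$-forms at a point of $S$ is a decomposable linear form on $\bigwedge^2V$. After fixing a volume form, we can therefore write $\Psi(\omega)=\int_S|\langle\omega,\omega_y\rangle|^2\,dy$ with each $\omega_y$ decomposable. Hence
\[
\tr(\Psi^2)=\int_S\Psi(\omega_y)\,dy\le2\int_S|\omega_y|^2\,dy=2\tr\Psi.
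\]
Since $(\tr\Psi)^2\le h\tr(\Psi^2)$, we get $\tr\Psi\le2h$, which is the claim.

Fix $c_0\in\mathbf H$, and let $f(c)$ be the logarithm of the determinant of $H_c$ relative to $H_{c_0}$. The differential of $f$ at $c$ is $u\mapsto\vartheta_c\cdot u$. So its gradient on $\mathbf H$ has length
\[
\sqrt{q^2-\vartheta_c^2}\ \ge\ \delta:=\sqrt{q^2-4h}>0.
\]
Following the negative gradient at unit speed, we find points $c_j$ at distances $r_j\to\infty$ from $c_0$ with $f(c_j)\le-\delta r_j$. Write
\[
c_j=e^{-r_j}c_0+\sinh(r_j)\,u_j,\qquad u_j^2=0,\quad u_j\cdot c_0=1.
\]
After passing to a subsequence, the $u_j$ converge to a class $u$. Let $W\subseteq V$ be the kernel of the semidefinite form $H_u$, and let $g_0=\dim W$. The forms $H_{u_j}$ are semidefinite, and for large $j$ they have $q-g_0$ eigenvalues bounded away from zero. Thus $f(c_j)-(q-2g_0)r_j$ is bounded below, which forces $2g_0-q\ge\delta$. Equivalently, $g_0>q/2$ and $g_0(q-g_0)\le h$.

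For $\alpha\in W$ we have $[\alpha]\cdot u=0$, so $[\alpha]$ is a multiple of $u$. Hence $\Psi(\alpha\wedge\beta)=0$, and so $\alpha\wedge\beta=0$ on $Y$, for all $\alpha,\beta\in W$. As $g_0\ge2$, the Castelnuovo--de Franchis theorem (see \cite{Cat}) shows that $W$ is pulled back under a fibration onto a curve. Its genus $g$ satisfies $g\ge g_0>q/2$, and so $g(q-g)\le g_0(q-g_0)\le h$.
\end{proof}

\end{document}
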